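\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short derivation of Gibbs measures of nonlinear Schr\"odinger equations from many-body quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

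\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fr\"ohlich, Knowles, Schlein, and Sohinger that, in dimensions $d=2,3$, the correlation functions of a modified grand canonical state of a Bose gas converge at high temperature to those of the Wick-ordered Gibbs measure of a nonlinear Schr\"odinger equation. We work under the original assumptions. The convergence is uniform in the modification parameter, so that the unmodified grand canonical state is covered as well. The proof rests on the observation that the density of the free gas is almost constant in imaginary time. Together with the coherent state representation of the free gas, this reduces the problem to second moment computations in the free theory.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\Lambda$ be $\mathbb{R}^d$ or the torus $\mathbb{T}^d$, with $d\leq 3$. Given a one-body Hamiltonian $h$ and an interaction potential $w$, the Gibbs measure of the nonlinear Schr\"odinger equation $\ii\partial_t\phi=h\phi+(w*|\phi|^2)\phi$ is formally proportional to
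\begin{equation}\label{formal}
\exp\Bigl(-\langle\phi,h\phi\rangle-\frac12\int\dd x\,\dd y\,|\phi(x)|^2\,w(x-y)\,|\phi(y)|^2\Bigr)\,\dd\phi .
\end{equation}
It describes a Bose gas at temperature $\tau$, with coupling constant $1/\tau$, in the limit $\tau\to\infty$. For $d=2,3$ the density $|\phi|^2$ has infinite mean, and the interaction has to be renormalized in both the classical and the quantum theory.

Lewin, Nam, and Rougerie \cite{LNR15} derived \eqref{formal} from many-body quantum mechanics for $d=1$. The first derivation for $d=2,3$ is due to Fr\"ohlich, Knowles, Schlein, and Sohinger \cite{FKSS17}. They start from a modification of the grand canonical state, depending on a parameter $\eta>0$, and use a diagrammatic expansion and Borel summation; see \cite{Soh} for an extension to unbounded $w$. The unmodified state, $\eta=0$, was treated in \cite{LNR21}, using de Finetti measures and new entropy and correlation inequalities, and in \cite{FKSS22}, using a functional integral with an auxiliary random field. On $\mathbb{R}^d$, both works make further assumptions on the trapping potential.

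The simplest approach known to us, and the closest to this paper, is that of Liang \cite{Liang1,Liang2}, who works on the torus with $\eta=0$. He writes the free state as a Gaussian mixture of coherent states, and combines this with the Gibbs variational principle, quantum relative entropy, and a priori estimates on the correlation functions. His method also reaches three-body interactions and interactions of shrinking range, which we do not consider. L\"u \cite{Lu} uses the same representation for attractive interactions.

In this paper we prove the main theorem of \cite{FKSS17} under its original assumptions, uniformly for $\eta\in[0,1/2)$. We keep the coherent state representation, but replace the variational argument with a direct estimate in Hilbert--Schmidt norm. No expansion, auxiliary field, entropy inequality, or correlation inequality is needed. The tools that we use without proof are textbook material, and we recall them where they are applied. The main ones are the Trotter product formula, the positivity of the heat kernel, and the moments of Gaussian and Poisson processes.

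\subsubsection*{Conventions}
We write $\|\cdot\|_q$ for the norm of the Schatten class $\fS^q$. Thus $\|A\|_2$ is the $L^2$-norm of the kernel $A(x;y)$, and H\"older's inequality gives $\|AB\|_2\leq\|A\|_4\|B\|_4$. Scalar products are antilinear in the first argument, and $uu^*$ is the operator $f\mapsto\langle u,f\rangle u$. The set $\N$ contains $0$. Constants $C$ may depend on $h$, on $w$, and on their subscripts, but never on $\tau$ or $\eta$.

\subsection{The one-body Hamiltonian and the interaction potential}\label{sec:assump}

Let $\fH:=L^2(\Lambda)$, and let $\fH^{(n)}$ be the space of symmetric functions in $L^2(\Lambda^n)$. Given $\kappa>0$ and $v,v_\tau\colon\Lambda\to[0,\infty)$, the classical and quantum one-body Hamiltonians are the densely defined form sums
\[
h:=-\Delta+\kappa+v,\qquad h_\tau:=-\Delta+\kappa+v_\tau .
\]
We assume that
\begin{equation}\label{assump}
\Tr h^{-2}<\infty,\qquad \lim_{\tau\to\infty}\|h_\tau^{-1}-h^{-1}\|_2=0,
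\end{equation}
and we only consider $\tau\geq1$ so large that $\|h_\tau^{-1}-h^{-1}\|_2\leq1$. For $t>0$ the operator $\ee^{-th_\tau}$ is then trace class, and its kernel is nonnegative by the Feynman--Kac formula.

The potential $w\in L^\infty(\Lambda)$ is even and of positive type, i.e.\ its Fourier transform $\hat w$ is a positive measure. As $w$ is bounded, $\hat w$ is finite. Like \cite{FKSS17}, we use the representation
\begin{equation}\label{fourier}
w(x)=\int\hat w(\dd k)\,e_k(x),\qquad e_k(x):=\ee^{\ii k\cdot x}.
\end{equation}
The mass of $\hat w$ is $w(0)$. We denote the norm of $L^2(\hat w)$ by $\|\cdot\|_w$.

\subsection{The classical system}

Write $h=\sum_{j\in\N}\lambda_ju_ju_j^*$ with an orthonormal basis $(u_j)$. Let $(\omega_j)_{j\in\N}$ be independent standard complex Gaussians, with joint law $\mu$ and expectation $\E$. The free field is the random distribution $\phi:=\sum_j\lambda_j^{-1/2}\omega_ju_j$, and $\phi_{[K]}$ is the partial sum over $j\leq K$. With $\varrho_{[K]}(x):=\E|\phi_{[K]}(x)|^2$, set
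\[
W_{[K]}:=\frac12\int\dd x\,\dd y\,\bigl(|\phi_{[K]}(x)|^2-\varrho_{[K]}(x)\bigr)\,w(x-y)\,\bigl(|\phi_{[K]}(y)|^2-\varrho_{[K]}(y)\bigr).
\]
The \emph{Wick-ordered interaction} $W$ is the limit of $W_{[K]}$ in $L^1(\mu)$, whose existence we verify in Section \ref{sec:W}. The \emph{classical correlation function} $\gamma_p$ is the operator on $\fH^{(p)}$ with distributional kernel
\begin{equation}\label{gamma_cl}
\gamma_p(x_1,\dots,x_p;y_1,\dots,y_p):=\frac{\E\bigl[\bar\phi(y_1)\cdots\bar\phi(y_p)\,\phi(x_1)\cdots\phi(x_p)\,\ee^{-W}\bigr]}{\E\,\ee^{-W}} .
\end{equation}

\subsection{The quantum system}

On the Fock space $\cF:=\bigoplus_{n\in\N}\fH^{(n)}$, let $\phi_\tau(x)$ and $\phi^*_\tau(x)$ be the annihilation and creation operators divided by $\sqrt\tau$, so that
\begin{equation}\label{ccr}
[\phi_\tau(x),\phi_\tau^*(y)]=\tau^{-1}\delta(x-y).
\end{equation}
The free Hamiltonian $H_{\tau,0}$ acts on $\fH^{(n)}$ as $\tau^{-1}\sum_{i=1}^n(h_\tau)_i$. The free partition function, state, and density are
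\[
Z_{\tau,0}:=\Tr\ee^{-H_{\tau,0}},\qquad D:=\frac{\ee^{-H_{\tau,0}}}{Z_{\tau,0}},\qquad \varrho_\tau(x):=\Tr\bigl(\phi_\tau^*(x)\phi_\tau(x)D\bigr).
\]
The \emph{renormalized interaction} is
\[
W_\tau:=\frac12\int\dd x\,\dd y\,\bigl(\phi_\tau^*(x)\phi_\tau(x)-\varrho_\tau(x)\bigr)\,w(x-y)\,\bigl(\phi_\tau^*(y)\phi_\tau(y)-\varrho_\tau(y)\bigr).
\]
For $\eta\in[0,1/2)$ we consider the density operator
\[
P_\tau^\eta:=\ee^{-\eta H_{\tau,0}}\,\ee^{-(1-2\eta)H_{\tau,0}-W_\tau}\,\ee^{-\eta H_{\tau,0}}
\]
and its \emph{quantum correlation functions}
\begin{equation}\label{gamma_q}
\gamma^\eta_{\tau,p}(x_1,\dots,x_p;y_1,\dots,y_p):=\frac{\Tr\bigl(\phi_\tau^*(y_1)\cdots\phi_\tau^*(y_p)\,\phi_\tau(x_1)\cdots\phi_\tau(x_p)\,P_\tau^\eta\bigr)}{\Tr P_\tau^\eta}.
\end{equation}
Finally, we introduce the quantum Green function and the small parameter of our proof,
\begin{equation}\label{def_G}
G_\tau:=\frac{1}{\tau(\ee^{h_\tau/\tau}-1)},\qquad \varepsilon_\tau:=\frac1\tau\Tr G_\tau .
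\end{equation}

\subsection{Results}

\begin{theorem}[Convergence for $d=2,3$]\label{thm:main}
Let $h$ and $h_\tau$ be as in Section \ref{sec:assump} and satisfy \eqref{assump}. Let $w\in L^\infty(\Lambda)$ be even and of positive type. Then, for every $p\in\N$,
\begin{equation}\label{main}
\lim_{\tau\to\infty}\ \sup_{0\leq\eta<1/2}\|\gamma^\eta_{\tau,p}-\gamma_p\|_2=0 .
\end{equation}
More precisely, for large $\tau$ the supremum is at most $C_p\bigl(\varepsilon_\tau+\|G_\tau-h^{-1}\|_2\bigr)^{1/2}$.
\end{theorem}

\begin{remark}
For fixed $\eta\in(0,1/4]$, the convergence in \eqref{main} is \cite[Theorem 1.6]{FKSS17}. The value $\eta=0$ gives the grand canonical state itself. The proof also shows that the relative partition function $\Tr P_\tau^\eta/Z_{\tau,0}$ converges to $\E\,\ee^{-W}$. We have not tried to optimize the rate.
\end{remark}

\subsection{Strategy of proof}

The free state can be written as $D=\E\,\Omega\Omega^*$, where $\Omega$ is the coherent state of a Gaussian field $\psi$ with covariance $G_\tau$. Denoting the Wick-ordered interaction of $\psi$ by $W^{\mathrm{cl}}_\tau$, we justify the approximations
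\begin{equation}\label{plan}
\frac{P_\tau^\eta}{Z_{\tau,0}}\;\approx\;\ee^{-W_\tau/2}\,D\,\ee^{-W_\tau/2}\;\approx\;\E\bigl[\ee^{-W^{\mathrm{cl}}_\tau}\,\Omega\Omega^*\bigr].
\end{equation}
By the Trotter formula, the left-hand side involves the average of $W_\tau$ over imaginary time along the paths of the free gas. The first approximation replaces this average by the value of $W_\tau$ at the ends of the path. The second replaces the density of the particles, which in a coherent state form a Poisson process, by its mean $|\psi|^2$.

Since $W_\tau$ is a squared norm of the centred density, the weight $\ee^{-W_\tau/2}$ is a globally Lipschitz function of the density. Each error in \eqref{plan} is therefore controlled by the second moment of a \emph{difference} of two densities, in which the divergent counterterm $\varrho_\tau$ cancels. Both second moments are $O(\varepsilon_\tau)$. What remains is a classical problem, namely to replace the covariance $G_\tau$ by $h^{-1}$.

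The contribution of this paper is the first approximation (Section \ref{sec:freeze}), and the fact that it makes a variational argument unnecessary. The other ideas have the following sources. The formula $D=\E\,\Omega\Omega^*$ is the Glauber--Sudarshan representation \cite{Gla,Sud}, and the associated description of free bosons as a Poisson process with random intensity is classical \cite{Mac}. Their use in the present problem, which is our second approximation, is an idea found in \cite{Liang1,Liang2,Lu}. Interacting kernels are dominated by free ones via the Trotter formula in \cite[Proposition 4.1]{LNR18}. Our passage from states to correlation functions combines the duality argument of \cite{FKSS17} with a Cauchy--Schwarz estimate in the spirit of \cite[Lemma 11.4]{LNR21}. We prove everything that we need from these works.

\subsection{Organization of the paper}

Section \ref{sec:quantum} establishes \eqref{plan} at the level of correlation functions. Section \ref{sec:classical} treats the classical problem and completes the proof of Theorem \ref{thm:main}. The two appendices contain elementary bounds on Gaussian moments and on $G_\tau$.

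\section{The quantum problem}\label{sec:quantum}

\subsection{Preparations}

We realize all Gaussian fields on the same probability space. For self-adjoint $S\in\fS^2(\fH)$, let $\psi_S:=\sum_j\omega_jSu_j$. This is a random element of $\fH$, and $\E\,\psi_S\psi_T^*=ST$. Define
\begin{equation}\label{def_Y}
\begin{gathered}
Y_S(k):=\langle\psi_S,e_k\psi_S\rangle-\Tr(e_kS^2),\qquad W(S):=\tfrac12\|Y_S\|_w^2,\\
\Gamma_p(S):=\E\bigl[\ee^{-W(S)}\,\psi_S^{\otimes p}(\psi_S^{\otimes p})^*\bigr].
\end{gathered}
\end{equation}
By \eqref{fourier}, $W(S)$ is the Wick-ordered interaction of $\psi_S$. The quantum counterpart of $\Gamma_p(S)$ is
\[
\Gamma^\eta_{\tau,p}:=\frac{\Tr P_\tau^\eta}{Z_{\tau,0}}\,\gamma^\eta_{\tau,p}.
\]
For $p=0$ these are numbers, the relative partition functions. Set $S_\tau:=G_\tau^{1/2}$. By Lemma \ref{lem:G}, we have $S_\tau\in\fS^2$ and $\|S_\tau\|_4^2=\|G_\tau\|_2\leq C$. The goal of this section is the following estimate.

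\begin{proposition}\label{prop:quantum}
For all $p\in\N$ and $\eta\in[0,1/2)$ we have $\|\Gamma^\eta_{\tau,p}-\Gamma_p(S_\tau)\|_2\leq C_p\sqrt{\varepsilon_\tau}$.
\end{proposition}

We use two descriptions of $\cF$.

\paragraph{Occupation numbers.}
Write $h_\tau=\sum_j\lambda_{\tau,j}u_{\tau,j}u_{\tau,j}^*$, and let $(\Psi_\bn)$ be the orthonormal basis of $\cF$ in which $\Psi_\bn$ has $n_j$ particles in the mode $u_{\tau,j}$. Then
\begin{equation}\label{occupation}
D\Psi_\bn=\pi_\bn\Psi_\bn,\qquad \pi_\bn=\prod_j(1-q_j)q_j^{n_j},\qquad q_j:=\ee^{-\lambda_{\tau,j}/\tau}.
\end{equation}
Under $\pi$, the $n_j$ are independent geometric variables with means $\nu_j:=q_j/(1-q_j)$, and these means are the eigenvalues of $\tau G_\tau$. Hence $\sum_j\nu_j=\tau^2\varepsilon_\tau<\infty$, the particle number has a finite second moment, and $\int\dd x\,e_k(x)\varrho_\tau(x)=\Tr(e_kG_\tau)$.

\paragraph{Configurations.}
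We also view $\cF$ as the symmetric subspace of $L^2(\mathcal X)$, where $\mathcal X:=\bigsqcup_{n\in\N}\Lambda^n$ is the space of configurations $\bx=(x_1,\dots,x_n)$. Hilbert--Schmidt operators on $\cF$ then have kernels in $L^2(\mathcal X^2)$. For $t>0$ the kernel of $D^t$ vanishes unless $\bx$ and $\by$ have the same length $n$, in which case
\begin{equation}\label{positive}
D^t(\bx;\by)=D^t(\by;\bx)=\frac{1}{Z_{\tau,0}^t\,n!}\sum_{\sigma}\prod_{i=1}^n\ee^{-th_\tau/\tau}(x_i;y_{\sigma(i)})\geq0,
\end{equation}
the sum being over permutations. Since $\phi_\tau^*(x)\phi_\tau(x)$ is multiplication by $\tau^{-1}\sum_i\delta(x-x_i)$, the operator $W_\tau$ is multiplication by
\begin{equation}\label{def_X}
W_\tau(\bx)=\tfrac12\|X_\bx\|_w^2,\qquad X_\bx(k):=\frac1\tau\sum_{i=1}^ne_k(x_i)-\Tr(e_kG_\tau).
\end{equation}
We shall exploit the form of \eqref{def_Y} and \eqref{def_X} through the inequality
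\begin{equation}\label{lip}
\bigl|\ee^{-c\|a\|^2}-\ee^{-c\|b\|^2}\bigr|\leq\|a-b\|\qquad(0\leq c\leq1).
\end{equation}
It holds in any normed space, because the derivative of $r\mapsto\ee^{-cr^2}$ is bounded by $\sqrt{2c/\ee}<1$.

\paragraph{Observables.}
As in \cite{FKSS17}, for $\xi\in\fS^2(\fH^{(p)})$ we set
\[
\Theta(\xi):=\int_{\Lambda^p\times\Lambda^p}\dd\bx\,\dd\by\,\xi(\bx;\by)\,\phi_\tau^*(x_1)\cdots\phi_\tau^*(x_p)\,\phi_\tau(y_1)\cdots\phi_\tau(y_p).
\]
On $\fH^{(n)}$ this is $\tau^{-p}\sum\xi_{i_1\dots i_p}$, where the sum is over distinct indices and $\xi_{i_1\dots i_p}$ acts on the variables $x_{i_1},\dots,x_{i_p}$. The operators $W_\tau$ and $\Theta(\xi)$ are thus direct sums of bounded operators on the spaces $\fH^{(n)}$, and all expressions containing them are defined separately for each $n$.

\subsection{Coherent states}

Abbreviate $\psi:=\psi_{S_\tau}$ and $W_\tau^{\mathrm{cl}}:=W(S_\tau)$. The coherent state of $\psi$ is the random unit vector $\Omega\in\cF$ given by
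\[
\Omega(\bx):=\ee^{-\tau\|\psi\|^2/2}\,\frac{\tau^{n/2}}{\sqrt{n!}}\,\psi(x_1)\cdots\psi(x_n).
\]
It satisfies $\phi_\tau(x)\Omega=\psi(x)\Omega$.

\begin{lemma}\label{lem:coherent}
The following statements hold.
\begin{enumerate}
\item[(i)] $D=\E\,\Omega\Omega^*$.
\item[(ii)] $\E\,\bigl\|\bigl(\ee^{-W_\tau/2}-\ee^{-W_\tau^{\mathrm{cl}}/2}\bigr)\Omega\bigr\|^2\leq w(0)\,\varepsilon_\tau$.
\item[(iii)] $\|\Theta(\xi)D^{1/2}\|_2^2=\E\,\|\Theta(\xi)\Omega\|^2\leq C_p\|\xi\|_2^2$ for all $\xi\in\fS^2(\fH^{(p)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The variables $z_j:=\sqrt\tau\langle u_{\tau,j},\psi\rangle$ are independent complex Gaussians with variances $\nu_j$, and $\langle\Psi_\bn,\Omega\rangle=\prod_j\ee^{-|z_j|^2/2}z_j^{n_j}/\sqrt{n_j!}$. In polar coordinates,
\[
\E\,\frac{\ee^{-|z_j|^2}z_j^m\bar z_j^n}{\sqrt{m!\,n!}}=\delta_{mn}\int_0^\infty\frac{\dd r}{\nu_j}\,\ee^{-r/\nu_j}\,\frac{\ee^{-r}r^n}{n!}=\delta_{mn}(1-q_j)q_j^n .
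\]
Taking the product over $j$ and comparing with \eqref{occupation} proves the claim.

(ii) For fixed $\psi$, the measure $|\Omega(\bx)|^2\,\dd\bx$ is the law of a Poisson process with intensity $\tau|\psi|^2$. Under this law, a sum $\sum_if(x_i)$ with bounded $f$ has mean $\tau\int f|\psi|^2$ and variance $\tau\int|f|^2|\psi|^2$. Hence $X_\bx(k)$ has mean $Y_{S_\tau}(k)$ and variance $\|\psi\|^2/\tau$. By \eqref{lip},
\[
\bigl\|\bigl(\ee^{-W_\tau/2}-\ee^{-W_\tau^{\mathrm{cl}}/2}\bigr)\Omega\bigr\|^2\leq\int\dd\bx\,|\Omega(\bx)|^2\,\|X_\bx-Y_{S_\tau}\|_w^2=\frac{w(0)\|\psi\|^2}{\tau}.
\]
Now use $\E\|\psi\|^2=\Tr G_\tau$.

(iii) The equality follows from (i). With $g:=\xi\psi^{\otimes p}$ we have $\Theta(\xi)\Omega=\int\dd\bx\,g(\bx)\,\phi_\tau^*(x_1)\cdots\phi_\tau^*(x_p)\Omega$. We compute its norm by moving the annihilation operators to the right using \eqref{ccr}. Sorting the terms by the number $r$ of commutators gives
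\[
\|\Theta(\xi)\Omega\|^2=\sum_{r=0}^p\binom pr^2\frac{r!}{\tau^r}\int\dd x_1\cdots\dd x_r\,\Bigl|\int\dd x_{r+1}\cdots\dd x_p\,\dd\by\;\xi(\bx;\by)\prod_{i=r+1}^p\bar\psi(x_i)\prod_{i=1}^p\psi(y_i)\Bigr|^2 .
\]
By Lemma \ref{lem:gauss}, applied for fixed $x_1,\dots,x_r$, the $r$-th integral has expectation at most $(2p-r)!\,\|G_\tau\|_2^{2p-r}\|\xi\|_2^2$.
\end{proof}

\subsection{Freezing the imaginary time}\label{sec:freeze}

For $0<t<1$, the probability measure $D^t(\bx;\by)D^{1-t}(\by;\bx)\,\dd\bx\,\dd\by$ is the joint law of the configurations of the free gas at the imaginary times $0$ and $t$. The next lemma says that the two configurations have almost the same density.

\begin{lemma}\label{lem:increment}
For $0<t<1$ we have
\[
\int\dd\bx\,\dd\by\,D^t(\bx;\by)\,D^{1-t}(\by;\bx)\,\|X_\bx-X_\by\|_w^2\leq2w(0)\,\varepsilon_\tau .
\]
\end{lemma}

\begin{proof}
Fix $k$, and let $M$ be multiplication by $M(\bx):=\sum_ie_k(x_i)$, so that $X_\bx(k)-X_\by(k)=(M(\bx)-M(\by))/\tau$. Since $|M|$ is at most the particle number, $\Tr(M^*MD)$ is finite. Expanding the square, we find
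\begin{align*}
I&:=\int\dd\bx\,\dd\by\,D^t(\bx;\by)\,D^{1-t}(\by;\bx)\,|M(\bx)-M(\by)|^2\\
&\phantom{:}=2\Tr(M^*MD)-2\Tr(M^*D^tMD^{1-t})
=2\sum_{\bmm,\bn}|\langle\Psi_\bmm,M\Psi_\bn\rangle|^2\,\pi_\bn\Bigl(1-\Bigl(\frac{\pi_\bmm}{\pi_\bn}\Bigr)^t\Bigr).
\end{align*}
The terms with $\bmm=\bn$ vanish. As $M$ is a one-body operator, any other nonzero term has $\bmm$ obtained from $\bn$ by moving one particle from a mode $l$ to a mode $j\neq l$. In that case, with $a_{jl}:=\langle u_{\tau,j},e_ku_{\tau,l}\rangle$,
\[
|\langle\Psi_\bmm,M\Psi_\bn\rangle|^2=|a_{jl}|^2\,n_l(n_j+1),\qquad \Bigl(\frac{\pi_\bmm}{\pi_\bn}\Bigr)^t=\Bigl(\frac{q_j}{q_l}\Bigr)^t\geq q_j .
\]
We sum over $\bn$ using the independence of $n_j$ and $n_l$. Since $(\nu_j+1)(1-q_j)=1$ and $\sum_j|a_{jl}|^2=1$, we get
\[
I\leq2\sum_{j\neq l}|a_{jl}|^2\,\nu_l\,(\nu_j+1)(1-q_j)\leq2\sum_l\nu_l=2\tau^2\varepsilon_\tau .
\]
Dividing by $\tau^2$ and integrating against $\hat w(\dd k)$ yields the claim.
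\end{proof}

Up to a constant, $I$ is the Wigner--Yanase--Dyson skew information of $M$ in the state $D$; see \cite{Lieb}. None of its general properties is used here.

We now compare the operators
\begin{equation}\label{def_AB}
A:=Z_{\tau,0}^{-1/2}\,\ee^{-\eta H_{\tau,0}}\,\ee^{-(1/2-\eta)H_{\tau,0}-W_\tau/2},\qquad B:=\ee^{-W_\tau/2}D^{1/2}.
\end{equation}
They are chosen so that $AA^*=P_\tau^\eta/Z_{\tau,0}$, while $BB^*$ is the middle term of \eqref{plan}.

\begin{lemma}\label{lem:freeze}
We have $0\leq A(\bx;\by)\leq D^{1/2}(\bx;\by)$ almost everywhere, and $\|A-B\|_2^2\leq2w(0)\,\varepsilon_\tau$.
\end{lemma}

\begin{proof}
The Trotter formula \cite[Theorem VIII.31]{RS} states that $(\ee^{-H/N}\ee^{-V/N})^N\to\ee^{-H-V}$ strongly if $H\geq0$ is self-adjoint and $V$ is bounded and self-adjoint. Applied on each $\fH^{(n)}$, it shows that $A$ is the strong limit of
\[
A_N:=D^{t_1-t_0}\,\ee^{-W_\tau/(2N)}\cdots D^{t_N-t_{N-1}}\,\ee^{-W_\tau/(2N)},
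\]
where $t_0:=0$ and $t_j:=\eta+(1/2-\eta)j/N$ for $1\leq j\leq N$. Note that $0=t_0<t_1<\dots<t_N=1/2$.

For fixed $\bx_0,\bx_N\in\mathcal X$, consider the measure
\[
\dd Q:=\prod_{j=1}^ND^{t_j-t_{j-1}}(\bx_{j-1};\bx_j)\;\dd\bx_1\cdots\dd\bx_{N-1}.
\]
By \eqref{positive} it is positive, with mass $D^{1/2}(\bx_0;\bx_N)=D^{1/2}(\bx_N;\bx_0)$. By \eqref{def_X},
\[
A_N(\bx_0;\bx_N)=\int\dd Q\,\exp\Bigl(-\frac1{4N}\sum_{j=1}^N\|X_{\bx_j}\|_w^2\Bigr),\qquad
B(\bx_0;\bx_N)=\int\dd Q\,\exp\Bigl(-\frac1{4N}\sum_{j=1}^N\|X_{\bx_0}\|_w^2\Bigr).
\]
In particular, $0\leq A_N(\bx_0;\bx_N)\leq D^{1/2}(\bx_0;\bx_N)$. We apply the Cauchy--Schwarz inequality for $Q$, followed by \eqref{lip} for the norm $(N^{-1}\sum_j\|\cdot\|_w^2)^{1/2}$ on $L^2(\hat w)^N$. This gives
\[
|(A_N-B)(\bx_0;\bx_N)|^2\leq D^{1/2}(\bx_N;\bx_0)\int\dd Q\;\frac1N\sum_{j=1}^N\|X_{\bx_j}-X_{\bx_0}\|_w^2 .
\]
Now integrate over $\bx_0$ and $\bx_N$. In the $j$-th term, the semigroup property removes all variables except $\bx_0$ and $\bx_j$. By Lemma \ref{lem:increment},
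\[
\|A_N-B\|_2^2\leq\frac1N\sum_{j=1}^N\int\dd\bx_0\,\dd\bx_j\,D^{t_j}(\bx_0;\bx_j)\,D^{1-t_j}(\bx_j;\bx_0)\,\|X_{\bx_j}-X_{\bx_0}\|_w^2\leq2w(0)\,\varepsilon_\tau .
\]
Thus both claims hold for $A_N$. Since $\|A_N\|_2\leq\|D^{1/2}\|_2=1$, the strong convergence $A_N\to A$ implies weak convergence of the kernels in $L^2(\mathcal X^2)$. Both claims are preserved under weak limits.
\end{proof}

\subsection{Proof of Proposition \ref{prop:quantum}}

The operators $\Gamma^\eta_{\tau,p}$ and $\Gamma_p(S_\tau)$ are self-adjoint, so it suffices to test their difference against a self-adjoint $\xi$ with $\|\xi\|_2\leq1$. Then $\Theta:=\Theta(\xi)$ is symmetric, and
\begin{equation}\label{tested}
\Tr(\xi\,\Gamma^\eta_{\tau,p})=\Tr(A^*\Theta A),\qquad \Tr\bigl(\xi\,\Gamma_p(S_\tau)\bigr)=\E\bigl[\ee^{-W_\tau^{\mathrm{cl}}}\langle\Omega,\Theta\Omega\rangle\bigr].
\end{equation}
Let $\tilde\xi$ be the operator with kernel $|\xi(\bx;\by)|$. The kernels of $A$ and $B$ lie between $0$ and that of $D^{1/2}$. Hence the kernels of $\Theta A$ and $\Theta B$ are bounded in absolute value by that of $\Theta(\tilde\xi)D^{1/2}$, and Lemma \ref{lem:coherent} (iii) yields
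\begin{equation}\label{apriori}
\|\Theta A\|_2+\|\Theta B\|_2\leq C_p .
\end{equation}
For vectors $a,b$ in the domain of a symmetric operator $\Theta$ on a Hilbert space, we have
\begin{equation}\label{cs}
|\langle a,\Theta a\rangle-\langle b,\Theta b\rangle|=|\langle a-b,\Theta a\rangle+\langle\Theta b,a-b\rangle|\leq\|a-b\|\,\bigl(\|\Theta a\|+\|\Theta b\|\bigr).
\end{equation}

We first apply \eqref{cs} in $\fS^2(\cF)$, with $a=A$ and $b=B$. By Lemma \ref{lem:freeze} and \eqref{apriori},
\[
\bigl|\Tr(A^*\Theta A)-\Tr(B^*\Theta B)\bigr|\leq C_p\sqrt{\varepsilon_\tau}.
\]
Next, we apply \eqref{cs} in $L^2(\mu;\cF)$, with $a=\ee^{-W_\tau/2}\Omega$ and $b=\ee^{-W_\tau^{\mathrm{cl}}/2}\Omega$. Part (i) of Lemma \ref{lem:coherent} gives $\|\Theta a\|=\|\Theta B\|_2\leq C_p$ and $\langle a,\Theta a\rangle=\Tr(B^*\Theta B)$. Part (ii) gives $\|a-b\|\leq C\sqrt{\varepsilon_\tau}$. Part (iii) gives $\|\Theta b\|\leq C_p$, because $\ee^{-W_\tau^{\mathrm{cl}}/2}$ is a scalar in $[0,1]$. Therefore
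\[
\bigl|\Tr(B^*\Theta B)-\E\bigl[\ee^{-W_\tau^{\mathrm{cl}}}\langle\Omega,\Theta\Omega\rangle\bigr]\bigr|\leq C_p\sqrt{\varepsilon_\tau}.
\]
In view of \eqref{tested}, these two estimates prove Proposition \ref{prop:quantum}. \qed

\section{The classical problem}\label{sec:classical}

\subsection{Dependence on the covariance}

\begin{lemma}\label{lem:classical}
Let $S,T\in\fS^2(\fH)$ be self-adjoint with $\|S\|_4,\|T\|_4\leq L$. Then
\[
\bigl(\E\|Y_S-Y_T\|_w^2\bigr)^{1/2}\leq C_L\|S-T\|_4,\qquad \|\Gamma_p(S)-\Gamma_p(T)\|_2\leq C_{p,L}\|S-T\|_4 .
\]
\end{lemma}

\begin{proof}
With $R:=Se_kS-Te_kT=(S-T)e_kS+Te_k(S-T)$, we have
\[
Y_S(k)-Y_T(k)=\sum_{j,l}\langle u_j,Ru_l\rangle\,(\bar\omega_j\omega_l-\delta_{jl}).
\]
The variables $\bar\omega_j\omega_l-\delta_{jl}$ are orthonormal in $L^2(\mu)$. Hence $\E|Y_S(k)-Y_T(k)|^2=\|R\|_2^2\leq4L^2\|S-T\|_4^2$, and integration over $k$ gives the first estimate.

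For the second, let $\|\xi\|_2\leq1$ and set $\theta_S:=\langle\psi_S^{\otimes p},\xi\psi_S^{\otimes p}\rangle$. By \eqref{lip},
\[
\bigl|\Tr\bigl(\xi\,\Gamma_p(S)-\xi\,\Gamma_p(T)\bigr)\bigr|=\bigl|\E\bigl[\theta_S\,\ee^{-W(S)}-\theta_T\,\ee^{-W(T)}\bigr]\bigr|\leq\E|\theta_S-\theta_T|+\E\bigl[|\theta_T|\,\|Y_S-Y_T\|_w\bigr].
\]
Replacing the fields one at a time writes $\theta_S-\theta_T$ as a sum of $2p$ terms, each containing one factor $\psi_S-\psi_T=\psi_{S-T}$ or its conjugate. Lemma \ref{lem:gauss} therefore gives $\E|\theta_S-\theta_T|^2\leq C_{p,L}\|S-T\|_4^2$, as well as $\E|\theta_T|^2\leq C_{p,L}$. The claim follows from the Cauchy--Schwarz inequality and the first estimate.
\end{proof}

\subsection{Removal of the cutoff}\label{sec:W}

Let $S_{[K]}:=\sum_{j\leq K}\lambda_j^{-1/2}u_ju_j^*$, so that $\psi_{S_{[K]}}=\phi_{[K]}$ and $W(S_{[K]})=W_{[K]}$. Since $\Tr h^{-2}<\infty$, we have $S_{[K]}\to h^{-1/2}$ in $\fS^4$. By Lemma \ref{lem:classical}, $Y_{S_{[K]}}$ converges in $L^2(\mu\otimes\hat w)$. Hence $W_{[K]}$ converges in $L^1(\mu)$ to some $W\geq0$, and $\E\,\ee^{-W}>0$.

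By the same lemma, $\Gamma_p(S_{[K]})$ converges in $\fS^2$. Its limit is
\[
\Gamma_p:=(\E\,\ee^{-W})\,\gamma_p .
\]
Indeed, the matrix elements of $\Gamma_p(S_{[K]})$ between tensor products of the $u_j$ converge to those of $\Gamma_p$, because $\langle u_j,\phi_{[K]}\rangle=\langle u_j,\phi\rangle$ for $K\geq j$ and $\ee^{-W_{[K]}}\to\ee^{-W}$ in $L^2(\mu)$. Taking $S=S_\tau$ and $T=S_{[K]}$ in Lemma \ref{lem:classical}, and letting $K\to\infty$, we conclude that
\begin{equation}\label{classical_bound}
\|\Gamma_p(S_\tau)-\Gamma_p\|_2\leq C_p\|G_\tau^{1/2}-h^{-1/2}\|_4 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Proposition \ref{prop:quantum}, \eqref{classical_bound}, and Lemma \ref{lem:sqrt} give, for all $p\in\N$ and $\eta\in[0,1/2)$,
\[
\|\Gamma^\eta_{\tau,p}-\Gamma_p\|_2\leq C_p\bigl(\varepsilon_\tau+\|G_\tau-h^{-1}\|_2\bigr)^{1/2}.
\]
The right-hand side tends to zero by Lemma \ref{lem:G}. The case $p=0$ shows that $\Gamma^\eta_{\tau,0}\geq\Gamma_0/2>0$ for large $\tau$, uniformly in $\eta$. Since $\gamma^\eta_{\tau,p}=\Gamma^\eta_{\tau,p}/\Gamma^\eta_{\tau,0}$ and $\gamma_p=\Gamma_p/\Gamma_0$, the theorem follows. \qed

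\appendix

\section{Gaussian moments}

\begin{lemma}\label{lem:gauss}
Let $S_1,\dots,S_m\in\fS^2(\fH)$ be self-adjoint, and let each $\chi_i$ be either $\psi_{S_i}$ or $\bar\psi_{S_i}$. Then, for $F\in L^2(\Lambda^m)$,
\[
\E\,\Bigl|\int\dd\bx\,F(\bx)\prod_{i=1}^m\chi_i(x_i)\Bigr|^2\leq m!\,\|F\|_{L^2}^2\prod_{i=1}^m\|S_i\|_4^2 .
\]
\end{lemma}

\begin{proof}
The left-hand side is the integral of $F(\bx)\bar F(\by)$ against $\E\prod_i\chi_i(x_i)\bar\chi_i(y_i)$. This expectation contains $m$ fields and $m$ conjugate fields. By Wick's theorem for complex Gaussians, it is the sum, over the $m!$ ways of matching fields with conjugate fields, of the products of the covariances. Each term is a product of $m$ kernels $(S_iS_j)(\cdot\,;\cdot)$ in disjoint pairs of variables, in which every index occurs twice. As $\|S_iS_j\|_2\leq\|S_i\|_4\|S_j\|_4$, its norm in $L^2(\Lambda^{2m})$ is at most $\prod_i\|S_i\|_4^2$. The Cauchy--Schwarz inequality completes the proof.
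\end{proof}

\section{Convergence of the quantum Green function}

\begin{lemma}\label{lem:G}
The operator $G_\tau$ is trace class and $\|G_\tau\|_2\leq C$. As $\tau\to\infty$, we have $\varepsilon_\tau\to0$ and $\|G_\tau-h^{-1}\|_2\to0$.
\end{lemma}

\begin{proof}
For $x>0$ we have $\frac1x-1\leq\frac1{\ee^x-1}\leq\min\{\frac1x,\frac1{x^2}\}$. With $m_\tau:=\min\{h_\tau^{-1},\tau^{-1}\}$, this gives the following inequalities between functions of $h_\tau$:
\[
0\leq h_\tau^{-1}-G_\tau\leq m_\tau\leq h_\tau^{-1},\qquad 0\leq\tau^{-1}G_\tau\leq h_\tau^{-1}m_\tau .
\]
Hence $\|G_\tau\|_2\leq\|h_\tau^{-1}\|_2\leq C$, and both $\varepsilon_\tau$ and $\|G_\tau-h_\tau^{-1}\|_2^2$ are at most $\Tr(h_\tau^{-1}m_\tau)<\infty$. The operators $m_\tau$ are bounded in $\fS^2$ and tend to zero in operator norm, so they tend to zero weakly in $\fS^2$. Since $h_\tau^{-1}\to h^{-1}$ in the norm of $\fS^2$, we get $\Tr(h_\tau^{-1}m_\tau)\to0$, and the claims follow.
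\end{proof}

The last lemma is a variant of the Powers--St{\o}rmer inequality \cite{PS}, due to Birman, Koplienko, and Solomyak \cite{BKS}. We include the standard proof.

\begin{lemma}\label{lem:sqrt}
For nonnegative $S,T\in\fS^4$ we have $\|S-T\|_4^2\leq\|S^2-T^2\|_2$.
\end{lemma}

\begin{proof}
Let $(f_j)$ be an orthonormal basis with $(S-T)f_j=s_jf_j$. From $S^2-T^2=S(S-T)+(S-T)T$ we get $\langle f_j,(S^2-T^2)f_j\rangle=s_j\langle f_j,(S+T)f_j\rangle$. Moreover, $\langle f_j,(S+T)f_j\rangle\geq|s_j|$ because $S,T\geq0$. Therefore $\sum_js_j^4\leq\sum_j|\langle f_j,(S^2-T^2)f_j\rangle|^2\leq\|S^2-T^2\|_2^2$.
\end{proof}

\end{document}
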